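\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Trip}{\mathcal{T}rip}
\newcommand{\gm}{\mathbb{G}_{m}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{convention}{Convention}[section]
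\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\title[Parabolic $G$-bundles with nilpotent sections over $\PP$]{Counting parabolic $G$-bundles with nilpotent sections over $\PP$ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a Zariski locally trivial principal bundle over $\PP$ for a split connected reductive group. Singh proved that the scheme of triples formed by parabolic structures at $0$ and $\infty$ and a compatible nilpotent section is stratified by affine fibrations over generalized Steinberg varieties. We give a short proof, over any field, in which the fibrations are trivialized by an explicit change of variables. The Bialynicki--Birula theorem and compactifications are not needed. The same change of variables gives Singh's coproduct formula for generalized Steinberg varieties. For $GL_n$ we obtain a short derivation of a formula of Mellit.
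\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The counts of Higgs bundles on a curve over $\Fq$ by O.~Schiffmann \cite{Sch} and by S.~Mozgovoy and Schiffmann \cite{MS} rest on a count of vector bundles with nilpotent endomorphisms. A.~Mellit \cite{Mel} added parabolic structures, and in his work the projective line with two marked points provides the link with Macdonald polynomials. R.~Singh \cite{Si} treated this case for an arbitrary split connected reductive group $G$. His main result, Theorem \ref{trip} below, stratifies the relevant scheme of triples by affine fibrations over generalized Steinberg varieties. He also counted the points of these varieties (Theorem \ref{steinberg}). In this paper we give a simpler proof of both theorems.

The only earlier proof of Theorem \ref{trip} that we know is that of \cite[Sections 5 and 6]{Si}. The scheme of triples is in general singular and not proper, so the Bialynicki--Birula theorem is applied there to a projective completion of the vector bundle $G\times^{P_J}\lie(P_J)$. The decomposition is then carried to the part of this bundle where limits exist, then to a scheme of quadruples inside a product of two such bundles, and finally to the triples. The relative dimension is found from tangent weights.

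We work with the triples directly. Let $N$ be the unipotent radical of the parabolic subgroup determined by the bundle, and let $Q$ be a parabolic subgroup containing the maximal torus. If a root of $N$ is not a root of $Q$, it gives a direction in which the parabolic structure can move. If it is a root of $Q$, it gives a direction in which the value of the section can move. In both cases it contributes one affine coordinate. The substitution \eqref{substitution} makes this precise and proves Proposition \ref{key}. Theorem \ref{trip} is obtained by applying this proposition to $G\times G$, and Theorem \ref{steinberg}$(ii)$ by applying it to $G$. These proofs use only root subgroups, the big cell and the Bruhat decomposition. Springer's count of nilpotent elements, which in \cite{Si} enters both parts of Theorem \ref{steinberg}, is needed here only for part $(i)$ and the explicit formulas derived from it.

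Several ingredients come from earlier work. The description of parabolic orbits in Lemma \ref{orbits} is classical; compare L.~Fresse \cite[Section 2.2]{Fre}. Cutting an incidence variety by such orbits is the method of C.~De Concini, G.~Lusztig and C.~Procesi \cite{DLP} and of \cite[Section 3]{Fre}, where the nilpotent element is fixed. The balance between the dimension of an orbit and that of a fibre is familiar from R.~Steinberg's variety of triples (\cite{Ste}, \cite[Section 2.1]{DR}). On $\Fq$-points it is the mechanism of the Mackey formula for Harish-Chandra induction (see \cite{Leh} for Lie algebras). The use of evaluation at $0$ and $\infty$ is taken from \cite[Section 5.4]{Mel} and \cite[Section 6.2]{Si}, and the connectedness argument from \cite{Si}. Our contribution is Proposition \ref{key}, with its direct proof, and the deduction of both theorems from it.

\section{Preliminaries}
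\begin{convention}
Schemes are over an arbitrary field $k$. Incidence conditions, intersections and fixed loci are scheme-theoretic, and formulas defining morphisms are read on points with values in $k$-algebras. A \emph{stratification} is a finite partition into locally closed subschemes. A morphism is an \emph{affine fibration of relative dimension $d$} if, Zariski locally on the target, it is isomorphic to a projection $S\times\mathbb{A}^d\to S$. If $k=\Fq$, then $|X|$ is the cardinality of $X(\Fq)$.
\end{convention}

\subsection{Parabolic and Levi subgroups}
Let $G$ be a split connected reductive group with Lie algebra $\fg$, and fix a split maximal torus and a Borel subgroup $T\subset B$. We write $\Pi\subset\Phi^+\subset\Phi$ for the simple roots, the positive roots and the roots, $W$ for the Weyl group and $l$ for its length function. Elements of $W$ are lifted to $G(k)$ when necessary.

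A subset $J\subset\Pi$ gives a standard parabolic subgroup $P_J=L_J\ltimes U_J$, with opposite unipotent radical $U_J^-$. The Levi factor $L_J$ has root system $\Phi_J$ and Weyl group $W_J$. Let $D_{I,J}$ be the set of minimal length representatives of $W_I\backslash W/W_J$. For a group $H$ other than $G$ we write $P_J^H$, $D^H_{I,J}$ and so on. For a point $x=gP_J$ of $G/P_J$ put $\fp_x:=\Ad(g)\lie(P_J)$. These subalgebras form a subbundle of $G/P_J\times\fg$.

For a dominant cocharacter $\lambda$ of $T$ put $\Pi_\lambda:=\{\alpha\in\Pi:\langle\alpha,\lambda\rangle=0\}$ and $L_\lambda:=L_{\Pi_\lambda}$. Then $L_\lambda$ is the centralizer of $\lambda$, and every subset of $\Pi$ has the form $\Pi_\lambda$. We use the following textbook facts; see \cite[Section 2.1]{CGP}, \cite[II.1.7--1.10]{Jan} and \cite[Chapter 2]{Car}.

\begin{fact}\label{standard}
\begin{enumerate}[(i)]
\item For any cocharacter $\lambda$ of $T$, the points $g$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists form a closed subgroup $P_G(\lambda)$. If $\lambda$ is dominant, then $P_G(\lambda)=P_{\Pi_\lambda}$ and the limit is the projection to $L_\lambda$.
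\item As schemes, $U_J$ and $U_J^-$ are the direct products of their root subgroups, multiplied in any order.
\item The maps $U_J^-\to G/P_J$, $u\mapsto wuP_J$, $w\in W$, are open immersions whose images cover $G/P_J$.
\item The points $wP_J$, $w\in D_{I,J}$, are a system of representatives for the $P_I$-orbits on $G/P_J$. For $I=\emptyset$ the orbit of $wP_J$ is isomorphic to $\mathbb{A}^{l(w)}$.
\end{enumerate}
\end{fact}

By $(ii)$ and $(iii)$, $G/P_J$ is covered by $T$-stable open affine spaces on which $T$ acts linearly, and $G\to G/P_J$ has a section over each of them.

\begin{notation}\label{mu}
Whenever a dominant cocharacter $\mu$ is given, we put
\[
I:=\Pi_\mu,\qquad P:=P_I,\qquad L:=L_\mu,\qquad N:=U_I,
\]
and let $\gm$ act on $G/P_J$ and on $\fg$ through $\mu$. If $\fg_m$ is the subspace of weight $m$, then $\fl:=\lie(L)=\fg_0$ and $\fn:=\lie(N)=\bigoplus_{m>0}\fg_m$.
\end{notation}

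\subsection{Nilpotent elements}
Fix a faithful representation $V$ of the algebraic group $G$. As usual, an element of $\fg$ is \emph{nilpotent} if it acts nilpotently on $V$; this does not depend on $V$. Let $\cN_G\subset\fg$ be the reduced closed subscheme of nilpotent elements. If $V$ is graded by $\mu$, then $\fl$ preserves degrees and $\fn$ raises them. Hence, over any extension of $k$,
\begin{equation}\label{nilpotent}
c+\xi\text{ is nilpotent}\iff c\in\cN_L\qquad(c\in\fl,\ \xi\in\fn).
\end{equation}

The next fact is due to Springer \cite{Spr}. It plays no role in the proofs of Theorem \ref{steinberg}$(ii)$ and Theorem \ref{trip}.

\begin{fact}\label{springer}
If $k=\Fq$, in any characteristic, then $|\cN_G|=q^{|\Phi|}$.
\end{fact}

\subsection{Principal $G$-bundles over $\PP$}
Let $\cO(1)^\times$ be the $\gm$-bundle of nonzero vectors of $\cO(1)$. A dominant cocharacter $\mu$ defines the principal $G$-bundle
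\[
\cE_\mu:=\cO(1)^\times\times^{\gm}G,\qquad [at,g]=[a,\mu(t)g].
\]
Every Zariski locally trivial $G$-bundle on $\PP$ is of this form \cite[Theorem 4.2]{Ra}. A section of the adjoint bundle $\ad(\cE_\mu)$ is \emph{nilpotent} if it acts nilpotently on the vector bundle $\cE_\mu\times^GV$, or equivalently if all its values are nilpotent. This is the usual notion of nilpotence in $H^0(\PP,\ad(\cE_\mu))=\lie(\aut(\cE_\mu))$, because $\aut(\cE_\mu)$ acts faithfully on the sections of a large twist of $\cE_\mu\times^GV$. The locus of nilpotent sections is given its reduced structure.

\section{Main Results}
The statements of this section are due to Singh, and are numbered as in \cite{Si}.

\subsection{Coproduct}
The \emph{coproduct} of a function $f$ on the subsets of $\Pi$ is the function
\[
\Delta(f)(J_1,J_2):=\sum_{w\in D_{J_1,J_2}}f(J_1\cap wJ_2).
\]

\subsection{Generalized Springer and Steinberg varieties}
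For subsets $J,J_1,J_2$ of $\Pi$, these are the schemes
\begin{align*}
Sp_G(J)&:=\{(n,x)\in\cN_G\times G/P_J: n\in\fp_x\},\\
St_G(J_1,J_2)&:=\{(n,x_1,x_2)\in\cN_G\times G/P_{J_1}\times G/P_{J_2}: n\in\fp_{x_1},\ n\in\fp_{x_2}\}.
\end{align*}
For $k=\Fq$ their numbers of points define functions $[Sp_G]$ of $J$ and $[St_G]$ of $(J_1,J_2)$.

\begin{theorem}\label{steinberg}
Let $k=\Fq$. Then
\begin{enumerate}[(i)]
\item $|Sp_G(J)|=q^{|\Phi_J^+|+|\Phi^+|}\sum_{w\in D_{\emptyset,J}}q^{l(w)}$;
\item $[St_G]=\Delta([Sp_G])$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:steinberg}.

\subsection{Stratification of triples}
Let $\mu$ be dominant and $J_0,J_\infty\subset\Pi$. For $i\in\{0,\infty\}$, a \emph{parabolic structure} of type $J_i$ at $i$ is a point $x_i$ of $(\cE_\mu)_i/P_{J_i}$. The Lie algebra of its stabilizer is a subalgebra $\fp_{x_i}$ of the fibre $\ad(\cE_\mu)_i$. Let
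\[
\Trip=\Trip_\mu(J_0,J_\infty)\subset(\cE_\mu)_0/P_{J_0}\times(\cE_\mu)_\infty/P_{J_\infty}\times H^0(\PP,\ad(\cE_\mu))
\]
be the closed subscheme of triples $(x_0,x_\infty,\Psi)$ with $\Psi$ nilpotent, $\Psi(0)\in\fp_{x_0}$ and $\Psi(\infty)\in\fp_{x_\infty}$. The formula $t\cdot[a,g]=[at,g]$ defines an action of $\gm$ on $\cE_\mu$ by bundle automorphisms, and hence an action on $\Trip$.

\begin{theorem}\label{trip}
Let $k$ be any field. There are a stratification and a decomposition into connected components
\[
\Trip=\bigsqcup_{w,w'}\Trip^+_{w,w'},\qquad \Trip^{\gm}=\bigsqcup_{w,w'}\Trip^{\gm}_{w,w'},
\]
both indexed by $(w,w')\in D_{\Pi_\mu,J_0}\times D_{\Pi_\mu,J_\infty}$, with the following properties.
\begin{enumerate}[(i)]
\item The limit as $t\to0$ defines a morphism $\Trip^+_{w,w'}\to\Trip^{\gm}_{w,w'}$. It is an affine fibration of relative dimension $\dim\aut(\cE_\mu)-\dim L_\mu$, and this number equals
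\[
d_\mu:=\sum_{\alpha\in\Phi,\ \langle\alpha,\mu\rangle>0}\big(\langle\alpha,\mu\rangle+1\big).
\]
\item $\Trip^{\gm}_{w,w'}\cong St_{L_\mu}(\Pi_\mu\cap wJ_0,\Pi_\mu\cap w'J_\infty)$.
\end{enumerate}
\end{theorem}

The proof consists of Sections \ref{sec:key} and \ref{sec:trip}. The point count follows at once.

\begin{corollary}\label{count}
If $k=\Fq$, then
\[
|\Trip_\mu(J_0,J_\infty)|=q^{d_\mu}\sum_{w,w'}|St_{L_\mu}(\Pi_\mu\cap wJ_0,\Pi_\mu\cap w'J_\infty)|.
\]
\end{corollary}

Substituting Theorem \ref{steinberg} for the group $L_\mu$ makes it explicit.

\begin{corollary}\label{explicit}
If $k=\Fq$, then
\[
|\Trip_\mu(J_0,J_\infty)|=q^{d_\mu+|\Phi^+_{\Pi_\mu}|}\sum_{w,w',w''}q^{|\Phi_K^+|}\sum_{v\in D^{L_\mu}_{\emptyset,K}}q^{l(v)},
\]
where $w''$ runs over $D^{L_\mu}_{\Pi_\mu\cap wJ_0,\,\Pi_\mu\cap w'J_\infty}$ and $K:=\Pi_\mu\cap wJ_0\cap w''(\Pi_\mu\cap w'J_\infty)$.
\end{corollary}

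\section{Parabolic orbits and affine fibrations}\label{sec:key}
Fix a dominant cocharacter $\mu$ and $J\subset\Pi$. We use Notation \ref{mu} and put $X:=G/P_J$. For $w\in D_{I,J}$ let $x_w:=wP_J\in X$, and let
\[
X_w:=P\cdot x_w,\qquad Z_w:=L\cdot x_w
\]
be its orbits. The $X_w$ stratify $X$ by Fact \ref{standard}$(iv)$.

\subsection{Coordinates on an orbit}
Given $w\in D_{I,J}$, put $Q:=wP_Jw^{-1}$ and $\fq:=\lie(Q)$. Let $N'$ be the product, in a fixed order, of the root subgroups of $N$ that do not lie in $Q$. It is an affine space, and counting roots gives
\begin{equation}\label{balance}
\dim N'+\dim(\fn\cap\fq)=\dim\fn.
\end{equation}

\begin{lemma}\label{orbits}
\begin{enumerate}[(i)]
\item $L\cap Q=P^L_{I\cap wJ}$, so that $Z_w=L/P^L_{I\cap wJ}$.
\item The limit $r(x):=\lim_{t\to0}\mu(t)x$ defines an $L$-equivariant morphism $r:X_w\to Z_w$, and $u\mapsto ux_w$ is an isomorphism $N'\to r^{-1}(x_w)$.
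\item The scheme $X^{\gm}$ is the disjoint union of the $Z_w$, $w\in D_{I,J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Choose a dominant $\lambda$ with $\Pi_\lambda=J$. Then $L\cap Q=P_L(w\lambda)$. Since $w$ is minimal, $w^{-1}I$ and $wJ$ consist of positive roots. For $\alpha\in I$ we therefore have $\langle\alpha,w\lambda\rangle\geq0$, with equality exactly when $\alpha$ is a sum of elements of $wJ$. As $\alpha$ is simple, this means $\alpha\in wJ$. Now apply Fact \ref{standard}$(i)$ to $L$.

$(ii)$ The projection $P\to L$ is $p\mapsto\lim_{t\to0}\mu(t)p\mu(t)^{-1}$. It maps $P\cap Q$ into $L\cap Q$, because $Q$ is closed and contains $T$. So it induces an $L$-equivariant morphism from $X_w=P/(P\cap Q)$ to $Z_w=L/(L\cap Q)$. This is the limit map, since $\mu(t)px_w=\mu(t)p\mu(t)^{-1}x_w$. The preimage of $L\cap Q$ in $P$ is $N(L\cap Q)$, so $r^{-1}(x_w)$ is the orbit $N\cdot x_w$. Ordering the root subgroups of $N$ so that those in $Q$ come last, we get $N\cdot x_w=N'\cdot x_w$. Finally, $N'$ is a closed subscheme of $wU_J^-w^{-1}$, so $u\mapsto ux_w$ is an immersion on $N'$ by Fact \ref{standard}$(iii)$.

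$(iii)$ The scheme $X^{\gm}$ meets each chart of Fact \ref{standard}$(iii)$ in a linear subspace, so it is reduced. It contains the $Z_w$, which are disjoint, and closed by $(i)$. They cover it, because a fixed point is its own limit.
\end{proof}

\subsection{The change of variables}
Let $C\subset\fl$ be a closed subscheme, let $E$ be a finite-dimensional representation of $\gm$ with positive weights, and let $\varepsilon:E\to\fn$ be an equivariant linear surjection. Consider the scheme
\[
Y:=\{(x,c,e)\in X\times C\times E: c+\varepsilon(e)\in\fp_x\},
\]
with the action $t\cdot(x,c,e)=(\mu(t)x,c,t\cdot e)$. It is stratified by the preimages $Y_w^+$ of the orbits $X_w$. Put
\[
Y_w^0:=\{(z,c)\in Z_w\times C: c\in\fp_z\},
\]
embedded in $Y$ by $e=0$. Since $\fl\cap\fq=\lie(L\cap Q)$, the condition $c\in\fp_z$ is the same whether $z$ is regarded as a point of $G/P_J$ or of $L/P^L_{I\cap wJ}$.

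\begin{proposition}\label{key}
The scheme $Y^{\gm}$ is the disjoint union of the open and closed subschemes $Y_w^0$, $w\in D_{I,J}$. The limit as $t\to0$ is an affine fibration $Y_w^+\to Y_w^0$ of relative dimension $\dim E$.
\end{proposition}

\begin{proof}
The weights of $E$ are positive. Hence Lemma \ref{orbits} gives the first assertion, and shows that the limit map on $Y_w^+$ is the morphism $(x,c,e)\mapsto(r(x),c)$. It takes values in $Y_w^0$ because $Y$ is closed. A linear splitting $E\cong\fn\oplus\ker\varepsilon$ splits off a factor $\ker\varepsilon$ from $Y$, on which the limit does not depend. So we may assume that $E=\fn$ and that $\varepsilon$ is the identity.

The flag variety $Z_w$ of $L$ is covered by open subsets $S$ admitting a morphism $s:S\to L$ with $s(z)x_w=z$. Fix one. By Lemma \ref{orbits}$(ii)$, the map
\[
S\times N'\to r^{-1}(S),\qquad (z,u)\mapsto x=s(z)ux_w,
\]
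is an isomorphism. The group $N$ preserves $\fl\oplus\fn$ and acts trivially on $(\fl\oplus\fn)/\fn$. So for $c\in C$ and $e\in\fn$ we can define $\eta\in\fn$ by
\begin{equation}\label{substitution}
\Ad\big(s(z)u\big)^{-1}(c+e)=\Ad\big(s(z)\big)^{-1}c+\eta.
\end{equation}
For the same reason, \eqref{substitution} can be solved for $e\in\fn$ as a regular function of $(z,u,c,\eta)$. Thus $(z,u,c,\eta)\in S\times N'\times C\times\fn$ are coordinates on $r^{-1}(S)\times C\times\fn$.

The condition $c+e\in\fp_x$ says that \eqref{substitution} lies in $\fq$. Now $\fq$ is a graded subspace of $\fg$, the first term on the right has weight zero, and $\eta$ has positive weights. So the condition is equivalent to the pair of independent conditions
\[
c\in\fp_z,\qquad \eta\in\fn\cap\fq.
\]
Therefore $Y_w^+|_S\cong Y_w^0|_S\times N'\times(\fn\cap\fq)$, and the limit map is the first projection. By \eqref{balance}, the other two factors form an affine space of dimension $\dim\fn$.
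\end{proof}

\begin{example}
Take $G=SL_2$, $\mu\neq0$, $J=\emptyset$, $C=\{0\}$ and $E=\fn$. Then $Y$ is the singular curve $(X\times\{0\})\cup(\{B\}\times\fn)$. Both strata are affine lines. On $\{B\}\times\fn$ the coordinate is $\eta$, and on its complement the coordinate is $u$.
\end{example}

\section{Generalized Steinberg Varieties}\label{sec:steinberg}
In this section $k=\Fq$. Since $G\to G/P_J$ has local sections, every $G$-equivariant morphism to $G/P_J$ is Zariski locally trivial.

\subsection{Proof of Theorem \ref{steinberg}$(i)$}
Project $Sp_G(J)$ to $G/P_J$ and apply \eqref{nilpotent} to the fibre over $P_J$. This gives
\begin{equation}\label{sp}
|Sp_G(J)|=|G/P_J|\,q^{\dim U_J}\,|\cN_{L_J}|.
\end{equation}
Here $\dim U_J=|\Phi^+|-|\Phi_J^+|$, the first factor is given by Fact \ref{standard}$(iv)$, and the last is $q^{2|\Phi_J^+|}$ by Fact \ref{springer}.\qed

\subsection{Proof of Theorem \ref{steinberg}$(ii)$}
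Choose $\mu$ with $I=\Pi_\mu=J_1$. By \eqref{nilpotent}, the fibre of $St_G(J_1,J_2)\to G/P$ over $P$ has the same points as the scheme $Y$ with $J=J_2$, $C=\cN_L$ and $E=\fn$. In this case $Y_w^0=Sp_L(J_1\cap wJ_2)$, so Proposition \ref{key} gives
\[
|St_G(J_1,J_2)|=\sum_{w\in D_{J_1,J_2}}|G/P|\,q^{\dim N}\,|Sp_L(J_1\cap wJ_2)|.
\]
For $K\subset I$ we have $|G/P_K|=|G/P|\,|L/P_K^L|$ and $\dim U_K=\dim N+\dim U_K^L$. By \eqref{sp} for $G$ and for $L$, the summand is therefore $|Sp_G(J_1\cap wJ_2)|$.\qed

\begin{remark}
Only stratifications and Zariski locally trivial fibrations were used. So Theorem \ref{steinberg}$(ii)$ holds in the Grothendieck ring of varieties over any field.
\end{remark}

\section{Counting triples}\label{sec:trip}
We return to an arbitrary field and prove Theorem \ref{trip}, by recognizing $\Trip$ as a scheme $Y$ for the group $G\times G$.

\subsection{Sections of the adjoint bundle}
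We have $\ad(\cE_\mu)=\bigoplus_m\fg_m\otimes\cO(m)$, and $\gm$ acts on the $m$-th summand with weight $m$. Hence
\[
H^0(\PP,\ad(\cE_\mu))=\fl\oplus E,\qquad E:=\bigoplus_{m>0}\fg_m\otimes H^0(\PP,\cO(m)),
\]
and $\dim E=d_\mu$. In any local trivialization of $\cO(1)$, the section $c+e$ with $c\in\fl$, $e\in E$ takes its values in $c+\fn$. By \eqref{nilpotent}, the scheme of nilpotent sections is $\cN_L\times E$.

We also have $\dim\aut(\cE_\mu)=\dim L+\dim E$ (compare \cite[Proposition 5.2]{Ra}). The inequality $\leq$ holds because $\lie(\aut(\cE_\mu))=\fl\oplus E$. For the other, automorphisms are the sections of $\cO(1)^\times\times^{\gm}G$, where $\gm$ now acts on $G$ by conjugation. As a $\gm$-scheme $P\cong L\times\fn$ by Fact \ref{standard}$(ii)$, so the sections of the subbundle with fibre $P$ contain a copy of $L\times E$.

\subsection{Proof of Theorem \ref{trip}}
Choose nonzero vectors in the fibres of $\cO(1)$ at $0$ and $\infty$. They identify the two fibres of $\cE_\mu$ with $G$, and $t\in\gm$ then acts by left multiplication by $\mu(t)$. Evaluation gives an equivariant linear map
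\[
\varepsilon:E\to\fn\oplus\fn,\qquad e\mapsto(e(0),e(\infty)).
\]
It is surjective, because the first and last coefficients of a binary form of positive degree can be chosen independently. As a $\gm$-scheme,
\[
\Trip=\big\{(x_0,x_\infty,c,e)\in G/P_{J_0}\times G/P_{J_\infty}\times\cN_L\times E:\ (c,c)+\varepsilon(e)\in\fp_{x_0}\oplus\fp_{x_\infty}\big\}.
\]
This is the scheme $Y$ for the group $G\times G$, the cocharacter $(\mu,\mu)$, the parabolic subgroup $P_{J_0}\times P_{J_\infty}$, and the diagonal copy $C$ of $\cN_L$ in $\fl\oplus\fl$. The minimal double coset representatives are the pairs $(w,w')\in D_{I,J_0}\times D_{I,J_\infty}$. Put
\[
\Trip^+_{w,w'}:=Y^+_{(w,w')},\qquad \Trip^{\gm}_{w,w'}:=Y^0_{(w,w')}.
\]
Proposition \ref{key} gives the two decompositions and part $(i)$. By Lemma \ref{orbits}$(i)$,
\[
Y^0_{(w,w')}=\big\{(z,z',c)\in L/P^L_{I\cap wJ_0}\times L/P^L_{I\cap w'J_\infty}\times\cN_L:\ c\in\fp_z,\ c\in\fp_{z'}\big\},
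\]
which is part $(ii)$. This scheme is connected: the locus $c=0$ is a product of flag varieties, and each geometric point $(z,z',c)$ is joined to it by the line $a\mapsto(z,z',ac)$. So the open and closed subschemes $\Trip^{\gm}_{w,w'}$ are the connected components of $\Trip^{\gm}$.\qed

\section{The case of vector bundles over \texorpdfstring{$\PP$}{P1}}
Let $k=\Fq$. We conclude with a short derivation of the formula of \cite[Section 5.4]{Mel}, which is recovered in \cite[Section 7]{Si} by means of symmetric functions.

Let $m=(m_d)_{d\geq0}$, $\nu=(\nu_i)_{i\geq1}$ and $\nu'=(\nu'_j)_{j\geq1}$ be sequences of nonnegative integers with the same finite sum $n$. For $G=GL_n$, let $\mu$ correspond to the vector bundle $\bigoplus_d\cO(-d)^{m_d}$, and let $J_0$, $J_\infty$ correspond to flags whose successive quotients have dimensions $\nu_i$ and $\nu'_j$ respectively. Put
\[
v(m,\nu,\nu'):=|\Trip_\mu(J_0,J_\infty)|\big/|\aut(\cE_\mu)|.
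\]

\begin{proposition}[Mellit]
As formal series in $t$, $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$,
\[
\sum_{n\geq0}\sum_{m,\nu,\nu'}v(m,\nu,\nu')\,t^{\sum_d dm_d}x^\nu y^{\nu'}
=\exp\bigg(\sum_{r\geq1}\frac{\sum_{i,j}x_i^ry_j^r}{r(q^r-1)(1-t^r)}\bigg).
\]
In plethystic notation the right side is $\Exp\big[XY/((q-1)(1-t))\big]$.
\end{proposition}

\begin{proof}
Automorphisms are block triangular, so $|\aut(\cE_\mu)|=q^{d_\mu}|L|$. By \eqref{sp} we have $|Sp_L(K)|/|L|=|\cN_{L_K}|/|L_K|$. Corollary \ref{count} and Theorem \ref{steinberg}$(ii)$ now give, in the notation of Corollary \ref{explicit},
\[
v(m,\nu,\nu')=\sum_{w,w',w''}|\cN_{L_K}|/|L_K|.
\]
Double cosets of two Young subgroups correspond to nonnegative integer matrices with given row and column sums, and the entries are the block sizes of the Levi subgroup $L_{J_1\cap wJ_2}$. So $w$ and $w'$ correspond to matrices $(a_{di})$ and $(a'_{dj})$ with margins $(m,\nu)$ and $(m,\nu')$. Likewise $w''$ corresponds to a choice, for each $d$, of a matrix $(n_{dij})_{i,j}$ with margins $(a_{di})_i$ and $(a'_{dj})_j$. Altogether the triples $(w,w',w'')$ correspond to the arrays $(n_{dij})$ with margins $m,\nu,\nu'$, and $L_K\cong\prod GL_{n_{dij}}$.

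Summing over all margins, the left side becomes $\prod_{d,i,j}f(t^dx_iy_j)$, where by Fact \ref{springer} and Euler's identity
\[
f(z)=\sum_{a\geq0}\frac{q^{a^2-a}z^a}{|GL_a|}
=\sum_{a\geq0}\frac{(z/q)^a}{(1-q^{-1})\cdots(1-q^{-a})}
=\prod_{b\geq1}\frac1{1-q^{-b}z}.
\]
Thus $\log f(z)=\sum_{r\geq1}z^r/(r(q^r-1))$, and summing over $d,i,j$ gives the result.
\end{proof}

\end{document}
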